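\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\bC{\mathbf{C}}
\def\oo{\mathfrak{o}}
\def\DD{\mathbb{D}}
\def\TT{\mathbb{T}}
\def\FF{\mathbf{F}}
\def\Zp{\mathbb{Z}_p}
\def\Qp{\mathbb{Q}_p}
\def\cS{\mathscr{S}}
\def\cO{\mathscr{O}}
\def\bL{\overline{L}}
\def\bA{\overline{A}}
\def\hot{\widehat{\otimes}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rH}{H}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
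\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\title{Higgs fields and ramification for families of $p$-adic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-adic Simpson correspondence attaches a Higgs field to a $p$-adic local system on a smooth rigid variety. We determine what its eigenvalues measure for a family of local systems over $\Zp[[t]]$. Up to constants depending only on $p$ and the rank, their size over $|t|\le p^{-1/N}$ is the inverse of the radius on which the family becomes constant modulo $(p,t^N)$. For a local system over $\mathbb{F}_p[[t]]$, we deduce that this radius either stays bounded below or decays exactly like $1/N$. The second case is detected by canonical symmetric differentials in characteristic zero, which exist in every dimension, whether or not the local system lifts.
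\end{abstract}

\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

\begin{secnumber}
On a complex projective manifold, Simpson's correspondence \cite{Sim92} matches local systems with Higgs bundles. The Higgs field of a semi-simple local system has a concrete meaning there. It vanishes exactly when the monodromy is unitary, and its eigenvalues govern parallel transport when the local system goes to infinity in the character variety (cf.\ \cite{KNPS}).

A $p$-adic counterpart was initiated by Faltings \cite{Fal05} and Deninger--Werner \cite{DW05}, and developed by Abbes--Gros--Tsuji \cite{AGT}, Heuer \cite{Heu25} and Heuer--Xu \cite{HX24}. Over a curve, Xu \cite{Xu22} described the Higgs bundles that come from representations of the fundamental group. He recovers the representation by trivializing the Higgs bundle modulo $p^n$ on finite \'etale covers, which are chosen so ramified that differentials become divisible by a large power of $p$.

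This construction suggests that the size of the Higgs field should measure the wild ramification of the local system. For $\Qp$-coefficients, results of this kind go back to Sen \cite{Sen72,Sen80}; see \cite{He22} for varieties. The coefficients in the $p$-adic Simpson correspondence are much larger, and the monodromy groups are in general not $p$-adic Lie groups. Even the meaning of a vanishing Higgs field is posed as an open problem in \cite{DK25}.
\end{secnumber}

\begin{secnumber}\label{sss:intro def}
In this article, we compare Higgs fields and ramification for families of local systems, uniformly up to the boundary of the family.

Let $\bC$ be a complete algebraically closed extension of $\Qp$, with ring of integers $\oo$ and $|p|=p^{-1}$. Let $k$ be a finite field of characteristic $p$, and set
\[
\Lambda=W(k)[[t_1,\dots,t_n]],\qquad \overline{\Lambda}=\Lambda/p,\qquad \Lambda_N=\overline{\Lambda}/(t_1,\dots,t_n)^N\quad (N\ge 1).
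\]
We denote by $\cS$ the set of continuous homomorphisms $\tau:\Lambda\to\oo$, and by $\cS_N$ the subset where $|\tau(t_i)|\le p^{-1/N}$ for all $i$.

Let $L$ be a $\Lambda$-local system of rank $r$ on the closed unit polydisc $\DD^d$ over $\bC$, that is, a continuous homomorphism $\pi_1(\DD^d)\to\GL_r(\Lambda)$. We attach two numbers to $L$ and $N$.
\begin{itemize}
\item The \emph{radius of constancy} $\varrho_N\le 1$ is the supremum of the $\rho\in|\bC^\times|$ such that $L_N=L\otimes_\Lambda\Lambda_N$ is constant on every closed polydisc of radius $\rho$ in $\DD^d$. It depends only on $L/p$.
\item Each $\tau\in\cS$ gives a pro-\'etale vector bundle $V_\tau=L\otimes_\tau\widehat{\cO}$, with its canonical Higgs field $\theta_\tau$ (\ref{sss:canonical}). We let $R_N$ be the supremum of the absolute values of the eigenvalues of $\theta_\tau(\partial/\partial z_l)$, over $\tau\in\cS_N$, $1\le l\le d$ and the $\bC$-points of $\DD^d$.
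\end{itemize}
In the statements below, $c\ge1$ is a constant that depends only on $p$ and $r$. Our main result says that these two numbers determine each other up to such a constant.
\end{secnumber}

\begin{theorem}[\ref{sss:proof main}]\label{t:main}
For every $\Lambda$-local system of rank $r$ on $\DD^d$ and every $N\ge 1$, we have
\[
c^{-1}\le \varrho_N\cdot\max(1,R_N)\le c .
\]
\end{theorem}

The theorem has a consequence in which Higgs fields do not appear.

\begin{theorem}[\ref{sss:proof gap}]\label{t:gap}
Let $\bL$ be a $\overline{\Lambda}$-local system of rank $r$ on $\DD^d$. Then $\varrho_N\ge (cN)^{-1}$ for all $N$, and exactly one of the following holds:
\begin{itemize}
\item[(a)] $\varrho_N\ge c^{-1}$ for all $N$;
\item[(b)] the sequence $N\varrho_N$ is bounded.
\end{itemize}
\end{theorem}

\begin{secnumber}\label{sss:tilt}
The two cases are distinguished by a global invariant. Let $\Phi$ be the Frobenius lift on $\Lambda$ with $\Phi(t_i)=t_i^p$. Let $\cS^\flat$ be the set of sequences $\tau=(\tau_j)_{j\ge0}$ in $\cS$ with $\tau_j=\tau_{j+1}\circ\Phi$. Equivalently, $\tau$ is a continuous homomorphism from $\overline{\Lambda}$ to the tilt $\oo^\flat$. For a pro-\'etale vector bundle $V$ on a smooth rigid space $X$ over $\bC$, we write $a_i(V)\in\Gamma(X,\Sym^i\Omega^1_X)$ for the coefficients of the characteristic polynomial of its Higgs field.
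\end{secnumber}

\begin{theorem}[\S~\ref{ss:Hitchin}]\label{t:Hitchin}
\textnormal{(i)} There is a unique way to attach sections
\[
a_i^\flat(\bL,\tau)\in\Gamma(X,\Sym^i\Omega^1_X),\qquad 1\le i\le r,\quad \tau\in\cS^\flat,
\]
to every $\overline{\Lambda}$-local system $\bL$ of rank $r$ on a smooth rigid space $X$ over $\bC$, compatibly with pullback, such that for every lift $L$ of $\bL$ to $\Lambda$ we have, on each tangent vector,
\begin{equation}\label{eq:limit}
a_i^\flat(\bL,\tau)=\lim_{j\to\infty}p^{ij}\,a_i(V_{\tau_j}).
\end{equation}

\textnormal{(ii)} If $X$ is connected, the following conditions are equivalent:
\begin{itemize}
\item[(a)] all the $a_i^\flat(\bL,\tau)$ vanish;
\item[(b)] $\bL$ is constant on some non-empty open subspace of $X$;
\item[(c)] the pullback of $\bL$ along any morphism $\DD^d\to X$ satisfies $\varrho_N\ge c^{-1}$ for all $N$.
\end{itemize}
\end{theorem}

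We say that $\bL$ has \emph{bounded ramification} when these conditions hold.

\begin{coro}[\ref{sss:proof coro}]\label{c:applications}
Let $X$ be smooth and connected over $\bC$. A $\overline{\Lambda}$-local system $\bL$ of rank $r$ on $X$ has bounded ramification in each of the following cases:

\textnormal{(i)} $\Gamma(X,\Sym^i\Omega_X^1)=0$ for $1\le i\le r$.

\textnormal{(ii)} $\bL$ lifts to a family all of whose members have nilpotent Higgs field, for instance to a family of representations attached to vector bundles by Deninger--Werner.

\textnormal{(iii)} $\bC$ is the completed algebraic closure of a complete discretely valued field $K$ with perfect residue field, and $(X,\bL)$ is defined over $K$.
\end{coro}

\begin{rem}
(i) Let $\kappa$ be the $\Zp$-valued Kummer character of a unit $u$, and $L=(1+t)^\kappa$. Then $\theta_\tau=\log(1+\tau(t))\,d\log u$, while $L_N$ is trivialized by the $p^m$-th root of $u$, where $m=\lceil\log_pN\rceil$. This is case (b) of theorem \ref{t:gap} when $u$ is not constant.

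(ii) Theorem \ref{t:main} has no analogue for a single local system with arbitrary coefficients. A Kummer character of order $p^m$, with values in $\Zp[\zeta_{p^m}]$, has zero Higgs field, and the ramification of its reduction modulo $p$ is unbounded in $m$.

(iii) Theorem \ref{t:main} resembles the relation between the radius of convergence of a $p$-adic differential equation and the large roots of its symbol \cite{CD94}. For the local constancy of finite local systems, see \cite{Kis99}. Corollary \ref{c:applications}(i) is a rigid analytic counterpart of a theorem of Brunebarbe--Klingler--Totaro \cite{BKT}, who obtain symmetric differentials on a compact K\"ahler manifold from representations in characteristic $p$ by means of harmonic maps to buildings.

(iv) We do not settle Faltings' question, which asks whether every semi-stable Higgs bundle of degree zero on a curve comes from a representation; see \cite{XZ26} for recent progress. We make no attempt to optimize $c$.
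\end{rem}

\begin{secnumber}
Here is the plan of the proofs. A representation whose Higgs eigenvalues are all large has no almost invariant vector (lemma \ref{l:key}). It follows that the eigenvalues are determined by the representation modulo $p$ up to a bounded error, and that Frobenius multiplies them by $p$ up to the same error (proposition \ref{p:matching}). This gives the upper bound in theorem \ref{t:main}, and the convergence of \eqref{eq:limit} in the manner of Tate's limit argument.

The lower bound is the main point. From a bound on the eigenvalues alone, we produce sections of $L\otimes\widehat{\cO}$ that are invariant modulo $p$, depend analytically on $t$, and have arbitrarily small denominators (proposition \ref{p:sections}). We then use the Frobenius of $\cO^+/p$ that fixes the $t_i$. A Schwarz lemma shows that the Taylor coefficients in $t$ of these sections almost satisfy $x^p=x$ on a smaller disc. They therefore define sections of $L_N$, as in Katz's description of $\mathbb{F}_p$-local systems by Frobenius modules \cite[\S~4.1]{Katz}.

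Section \ref{s:Sen} contains the estimates on Sen operators. Section \ref{s:radius} proves theorem \ref{t:main}, and section \ref{s:char p} treats local systems in characteristic $p$.
\end{secnumber}

\subsection{Notations and conventions}

\begin{secnumber}
We fix compatible systems $(\zeta_{p^m})$ of primitive roots of unity and $(p^a)_{a\in\mathbb{Q}}$ of powers of $p$ in $\bC$. The first trivializes Tate twists. The congruence $x\equiv y \bmod p^a$ means $|x-y|\le p^{-a}$. Reduced affinoid algebras and their completed colimits carry the supremum norm, and a superscript $+$ denotes the unit ball. Fundamental groups classify finite \'etale covers. We write $\DD=\DD^1$, with coordinate $z$. The constants $c,c_1,c_2,\dots$ depend only on $p$ and $r$.
\end{secnumber}

\section{Sen operators of representations with a lattice}\label{s:Sen}

\subsection{Review on geometric Sen theory}

\begin{secnumber}\label{sss:canonical}
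A pro-\'etale vector bundle $V$ on a smooth rigid space $X$ over $\bC$ carries a canonical Higgs field $\theta:V\to V\otimes\Omega_X^1$, compatible with morphisms, tensor products and pullback (\cite[Theorem 1.0.3]{RC}, after \cite{Pan}; see also \cite{Heu25}). We write its characteristic polynomial as $Y^r+\sum_i a_i(V)Y^{r-i}$.

Put $T=1+z$, and let $\TT=\{|T|=1\}\subset\DD$. Set
\[
A=\bC\langle T^{\pm1}\rangle,\qquad A_m=\bC\langle T^{\pm1/p^m}\rangle,\qquad A_\infty=\bC\langle T^{\pm1/p^\infty}\rangle .
\]
Let $\bA\supset A_\infty$ be the completed ring of functions on the universal finite \'etale cover $\widetilde{\TT}$, and let $\Delta=\pi_1(\TT)$. Define $\kappa:\Delta\to\Zp$ by $\sigma(T^{1/p^m})=\zeta_{p^m}^{\kappa(\sigma)}T^{1/p^m}$. We write $H=\Ker\kappa$ and $\gamma$ for an element with $\kappa(\gamma)=1$.

Let $F,F_m,F_\infty$ be the completed fraction fields of $A,A_m,A_\infty$, let $\FF$ be a completed algebraic closure of $F$, and $G=\Gal(\overline{F}/F)$. We have $|\FF^\times|=|\bC^\times|$. We fix a point of $\widetilde{\TT}$ above the Gauss point, and so maps $\bA\to\FF$ and $G\to\Delta$. The field $F_\infty$ is perfectoid, and has the orthonormal $F_m$-basis
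\begin{equation}\label{eq:basis}
T^i,\qquad i\in\mathbb{Z}[1/p]\cap[0,p^{-m}).
\end{equation}
By the maximum principle, the norm of $\bA$ is the supremum over the points above the Gauss point.
\end{secnumber}

\begin{secnumber}\label{sss:Sen}
By a \emph{representation} of an open subgroup $G'\subset G$, we mean a finite dimensional $\FF$-vector space with a continuous semi-linear action of $G'$. We use the following standard output of the Tate--Sen method (\cite{Sen80}, \cite[\S~3]{BC}, \cite[\S~2]{RC}). Its axioms hold by almost purity and \eqref{eq:basis}.
\begin{itemize}
\item[(S1)] A representation $V$ has a unique linear endomorphism $\Theta$ such that, for some basis $(e_i)$, we have $\sigma e_i=\exp(\kappa(\sigma)\Theta)e_i$ for all $\sigma$ in an open subgroup. It commutes with $G'$, and is compatible with morphisms, duals and tensor products.
\item[(S2)] $\Theta=0$ if and only if $V$ has a $G'$-invariant basis.
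\item[(S3)] If $G'=G$ and the matrices of all $\sigma\in G$ in some basis are $\equiv1\bmod p^4$, then the matrix of $\Theta$ in this basis has entries in $\FF^+$.
\item[(S4)] Let $B$ be a commutative Banach $\bC$-algebra. A finite free $\bA\hot B$-module $V$ with a continuous semi-linear $\Delta$-action likewise has an operator $\Theta$, which commutes with $\Delta$ and with specialization along $B\to\bC$. Its characteristic polynomial has coefficients in $A\hot B$. If $\Theta=0$, then $V^\Delta$ is finite projective over $A\hot B$ and $V=V^\Delta\otimes_{A\hot B}(\bA\hot B)$. For $B=\bC$, we have $\Theta=\theta(T\partial/\partial T)$, and $\Theta$ induces the operator of (S1) on $V\otimes_{\bA}\FF$.
\end{itemize}
The last formula fixes our sign convention for $\theta$. We call the eigenvalues of $\Theta$ the \emph{weights}.

A \emph{lattice} in a representation is a stable $\FF^+$-submodule spanned by a basis. It defines an invariant norm. As $\FF^+$ is a valuation ring, subrepresentations, quotients and spaces of homomorphisms inherit lattices.
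\end{secnumber}

\begin{lemma}\label{l:flag}
In a representation of $G'$ of dimension $r$, some subgroup of index at most $(r!)^2$ stabilizes a complete flag. Such a subgroup fixes all the weights.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\Theta$ has coefficients in $\FF^{G'}$, which is a finite extension of $F$ by the Ax--Sen--Tate theorem. After passing to a subgroup of index at most $r$, a weight $\lambda$ is fixed and $V'=\Ker(\Theta-\lambda)$ is stable. By (S2), $\End(V')^{G'}$ is a form of a matrix algebra of degree at most $r$. It splits over an extension of degree at most $r$, and we obtain a stable line. We conclude by induction on $r$. The weights are those of the graded lines, so they are fixed.
\end{proof}

\subsection{Congruences between weights}

\begin{lemma}\label{l:kappa}
Let $G'\subset G$ be an open subgroup of index $e$, $\lambda\in\FF^{G'}$ and $b\in\FF$. Then
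\[
\sup_{\sigma\in G'}|\lambda\kappa(\sigma)+\sigma b-b|\ge |\lambda|/(p^3e).
\]
\end{lemma}

\begin{proof}
We may assume $\lambda=1$. Let $\eta$ be the supremum. Corestriction of cocycles does not increase the supremum norm. So there is $b'\in\FF$ with $|e\kappa(\sigma)+\sigma b'-b'|\le\eta$ for all $\sigma\in G$. Ax's lemma \cite{Ax}, applied to the kernel of $\kappa$, gives $b''\in F_\infty$ with $|b'-b''|\le p^3\eta$. Hence $|e+\gamma b''-b''|\le p^3\eta$. In the $F$-basis \eqref{eq:basis}, the coefficient of $T^0$ in $\gamma b''-b''$ is zero. Thus $1/e\le|e|\le p^3\eta$.
\end{proof}

The next lemma plays the role of Simpson's main estimate for harmonic bundles.

\begin{lemma}\label{l:key}
Let $G'\subset G$ have index $e$. Let $V$ be a representation of $G'$ with a lattice and a stable complete flag, whose weights $\lambda_i$ are non-zero. Put $\alpha(V)=p^3e\sum_i|\lambda_i|^{-1}$. Then for every $v\in V$,
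\[
\|v\|\le p^{\alpha(V)}\sup_{\sigma\in G'}\|\sigma v-v\|.
\]
\end{lemma}

\begin{proof}
Suppose that $\|v\|=1$ and $\|\sigma v-v\|\le p^{-a}$ for all $\sigma$, with $a>0$. We must show that $a\le\alpha(V)$.

Assume first that $\dim V=1$, with weight $\lambda$, and put $u_\sigma=\sigma v/v$. The additive cocycle $\log u$ satisfies
\[
|\log u_\sigma|\le\sup_{y>0}\,y\,p^{-ay}\le 1/a .
\]
By (S1), we have $u_\sigma=\exp(\lambda\kappa(\sigma))\,\sigma(f)/f$ on an open subgroup, for some $f\in\FF^\times$. Dividing $f$ by a nearby algebraic element and shrinking the subgroup, we may assume $f\equiv1\bmod p^2$. So $\log u$ and $\lambda\kappa$ are cohomologous on an open subgroup, and hence on $G'$. Lemma \ref{l:kappa} gives $1/a\ge|\lambda|/(p^3e)$.

In general, let $V'$ be the line of the flag, so that $\alpha(V)=\alpha(V')+\alpha(V/V')$. Suppose $a>\alpha(V)$. By induction, the image of $v$ in $V/V'$ has norm $<p^{-\alpha(V')}$. So there is $v'\in V'$ with $\|v-v'\|<p^{-\alpha(V')}$. Then $\|v'\|=1$ and $\sup_\sigma\|\sigma v'-v'\|<p^{-\alpha(V')}$, contradicting the first case.
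\end{proof}

\begin{definition}\label{d:close}
Two monic polynomials of degree $r$ over $\FF$ are \emph{$\varepsilon$-close} if their roots can be paired so that paired roots differ by at most $\varepsilon$. If moreover all roots have absolute value at most $R$, their $i$-th coefficients differ by at most $\varepsilon R^{i-1}$. We apply this to polynomials over $\cO(\DD)$ and $A$, which embed isometrically in $F$.
\end{definition}

\begin{prop}\label{p:matching}
Let $V,V'$ be representations of $G$, given by cocycles $U,U':G\to\GL_r(\FF^+)$. Suppose that, for some $j\ge0$, each entry of $U'_\sigma$ is congruent modulo $p^{1/2}$ to the $p^j$-th power of the corresponding entry of $U_\sigma$, for all $\sigma$. Then the characteristic polynomials of $\Theta_{V'}$ and $p^j\Theta_V$ are $c_1$-close, where $c_1=4p^3r^3(r!)^4$.
\end{prop}

\begin{proof}
By lemma \ref{l:flag}, a subgroup $G'$ of index $e\le(r!)^4$ stabilizes complete flags in $V$ and in $V'$. Change the basis of $V$ by a matrix in $\GL_r(\FF^+)$ so that $U|_{G'}$ becomes upper triangular, with diagonal cocycles $u_1,\dots,u_r$. Change the basis of $V'$ by the entrywise $p^j$-th power of that matrix. Then $U'|_{G'}$ is upper triangular modulo $p^{1/2}$, with diagonal $(u_i^{p^j})$.

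Now multiply the $i$-th basis vector of $V'$ by $p^{i/2r}$. The new basis spans a $G'$-lattice, and the cocycle becomes diagonal modulo $p^{1/2r}$. Let $V''$ be the direct sum of the lines with cocycles $u_i^{p^j}$; its weights are $p^j$ times those of $V$. We have obtained an isometry $\iota:V''\to V'$ with $\|\sigma(\iota)-\iota\|\le p^{-1/2r}$ for $\sigma\in G'$.

Let $\mathsf{B}\subset\FF$ be a closed ball of radius $c_1$. Let $V'_{\mathsf B}$ and $V''_{\mathsf B}$ be the sums of the generalized eigenspaces for the weights in $\mathsf{B}$. The representation $\Hom(V''_{\mathsf B},V'/V'_{\mathsf B})$ has a stable complete flag and dimension at most $r^2$, and its weights have absolute value $>c_1$. So its constant $\alpha$ is at most $1/4r$. By lemma \ref{l:key}, the map $V''_{\mathsf B}\to V'/V'_{\mathsf B}$ induced by $\iota$ has norm $<1$. Reducing the lattices modulo the maximal ideal of $\FF^+$, we get $\dim V''_{\mathsf B}\le\dim V'_{\mathsf B}$. These balls partition $\FF$, so equality holds for each of them.
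\end{proof}

\subsection{Uniform decompletion}

\begin{prop}\label{p:operator}
Let $V$ be a representation of $G$ of dimension $r$ with a lattice. If its weights have absolute value at most $1$, then $\|\Theta\|\le c_2$.
\end{prop}

\begin{proof}
We first claim that a Galois extension $F'/F$ of degree $e$ has an $F$-basis $(b_i)$ in $F'^+$ with $|\det(\sigma b_i)_{\sigma,i}|$ bounded below in terms of $p$ and $e$. Indeed, the fixed field of a Sylow $p$-subgroup is tame over $F$, hence unramified, since $|F^\times|$ is divisible. We reach $F'$ from it by successively adjoining $p$-th roots of units. The products of an integral basis of the unramified part with the monomials of degree $<p$ in each of these roots form such a basis. We choose an integer $c_3$ such that $p^{-c_3}$ is a lower bound for all $e\le((r!)^2)!$, and put $m=c_3+4$.

Replace $(F,T,\kappa,\Theta)$ by $(F_m,T^{1/p^m},p^{-m}\kappa,p^m\Theta)$. We may then assume that the weights $\lambda_i$ satisfy $|\lambda_i|\le p^{-m}$. By lemma \ref{l:flag}, a normal subgroup $G'=\Gal(\overline F/F')$ of index at most $((r!)^2)!$ stabilizes a complete flag. By (S2), there is a basis of the lattice, adapted to the flag, whose diagonal cocycles on $G'$ are the $\exp(\lambda_i\kappa)$. Multiply the $i$-th vector by $p^{mi}$. We obtain a $G'$-lattice with a basis that is invariant modulo $p^m$. Its norm differs from the given one by a factor at most $p^{mr}$.

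Equip $I=\Ind_{G'}^GV$ with the lattice induced from this new one. There is an isometry $\Ind_{G'}^G(\FF)^{\oplus r}\to I$ that is $G$-equivariant modulo $p^m$. The $b_i$ form an invariant basis of $\Ind_{G'}^G(\FF)=F'\otimes_F\FF$, and their span lies between the induced lattice and $p^{c_3}$ times that lattice. In the resulting basis of $I$, the cocycle is $\equiv1\bmod p^4$. By (S3), $\|\Theta_I\|\le p^{c_3}$. The natural $G$-equivariant embedding $V\to I$ changes norms by a factor at most $p^{mr}$, and the proposition follows.
\end{proof}

A bounded loss in the denominators is useless when one works modulo $p$. The next lemma makes the loss arbitrarily small.

\begin{lemma}\label{l:GS}
For $\delta>0$, there is an integer $m=m(p,r,\delta)$ with the following property. Let $E$ be an $F$-vector space of dimension $r$, and let $\|\cdot\|$ be an $F_\infty$-norm on $E\otimes_FF_\infty$ that is invariant under $1\otimes\gamma$. Then $E\otimes_FF_m$ has a basis $(e_i)$ such that
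\begin{equation}\label{eq:orthogonal}
p^{-\delta}\max_i|x_i|\le\Bigl\|\sum_i x_ie_i\Bigr\|\le\max_i|x_i|\qquad\text{for all }x_i\in F_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(p^m(p-1))$. Write $F_\infty=F_m\oplus F_\infty^0$, where $F_\infty^0$ is the closed $F$-span of the $T^i$ with $i\notin p^{-m}\mathbb{Z}$. This decomposition is orthogonal, $F_m$-linear and $\gamma$-stable. On $F^0_\infty$, the operator $\gamma-1$ has an inverse of norm $p^{\varepsilon}$.

Fix a complete flag $(E_j)$ in $E$. We construct vectors $e_j\in E_j+E_{j-1}\otimes F_m$ such that $e_1,\dots,e_j$ satisfy \eqref{eq:orthogonal} with an exponent $\delta_j$, starting from $\delta_0=0$. Suppose that $e_1,\dots,e_j$ are given. In this basis, $\gamma$ has a unipotent triangular matrix over $F_m$, with entries bounded by $p^{\delta_j}$. By back substitution, $\gamma-1$ is invertible on $\bigoplus_{i\le j}F^0_\infty e_i$, and its inverse multiplies the largest coordinate by at most $p^{j(\delta_j+\varepsilon)}$.

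Choose $e\in E_{j+1}$ and $f\in E_j\otimes F_\infty$ such that $\|e+f\|\le1$ and the distance from $e$ to $E_j\otimes F_\infty$ is at least $p^{-\varepsilon}$. Write $f=f'+f^0$ with $f'\in E_j\otimes F_m$ and $f^0\in E_j\otimes F^0_\infty$. The vector $(\gamma-1)f=(\gamma-1)(e+f)$ has norm at most $1$. Therefore
\[
\|f^0\|\le p^{\beta},\qquad\text{where }\beta=\delta_j+j(\delta_j+\varepsilon).
\]
The vector $e_{j+1}=p^{\beta}(e+f')$ has norm at most $1$, and its distance to $E_j\otimes F_\infty$ is at least $p^{-\beta-\varepsilon}$. We can thus take $\delta_{j+1}=\delta_j+\beta+\varepsilon$. In the end $\delta_r/\varepsilon$ depends only on $r$, so $\delta_r\le\delta$ for $m$ large.
\end{proof}

\section{From Higgs fields to the radius of constancy}\label{s:radius}

\subsection{Reduction to discs and the action of Frobenius}

The following lemma is an instance of Dwork's transfer principle.

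\begin{lemma}\label{l:Taylor}
Let $Y\to\DD^d$ be a finite \'etale cover that splits over every disc of radius $\rho$ parallel to a coordinate axis. If two morphisms from a reduced affinoid to $\DD^d$ are at distance $<\rho$, the two pullbacks of $Y$ are isomorphic. In particular, $Y$ splits over every polydisc of radius $<\rho$.
\end{lemma}

\begin{proof}
The derivations $\partial_l=\partial/\partial z_l$ extend to $\cO(Y)$. Cauchy's inequality at each $\bC$-point gives $\|\partial_l^sf/s!\|\le\rho^{-s}\|f\|$. Hence $\|\partial^If/I!\|\le\rho^{-|I|}\|f\|$ for every multi-index $I$. The Taylor series therefore converges, and gives the isomorphism.
\end{proof}

Thus $\varrho_N$ is the infimum, and $R_N$ the supremum, of the same quantities over the unit discs parallel to the axes. It suffices to prove theorem \ref{t:main} for $d=1$. In the rest of this section, $L$ is a $\Lambda$-local system of rank $r$ on $\DD$. We write $P_\tau\in\cO(\DD)[Y]$ for the characteristic polynomial of $\theta_\tau(\partial/\partial z)$. By the maximum principle, $R_N$ is the supremum of the absolute values of the roots in $\FF$ of the $P_\tau$, $\tau\in\cS_N$.

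\begin{prop}\label{p:Frobenius}
For all $N\ge1$, we have
\[
\textnormal{(i)}\ \ \varrho_NR_N\le c_1,\qquad
\textnormal{(ii)}\ \ \max(c_1,R_{pN}/p)=\max(c_1,R_N),\qquad
\textnormal{(iii)}\ \ R_N\le pc_1N.
\]
\end{prop}

\begin{proof}
We apply proposition \ref{p:matching} to the cocycles $\tau(L)$, noting that $|T|=1$ in $F$.

(i) Suppose that $L_N$ is constant on a disc of radius $\rho$. For $\tau\in\cS_N$, we have $\tau(L)\equiv1\bmod p$ on this disc. Rescale it to the unit disc and compare with the trivial representation. We find that the eigenvalues of $\theta_\tau(\partial/\partial z)$ are bounded by $c_1/\rho$ on it.

(ii) The map $\tau\mapsto\tau\circ\Phi$ sends $\cS_{pN}$ onto $\cS_N$, and $\tau(\Phi x)\equiv\tau(x)^p\bmod p$. So the roots of $P_{\tau\circ\Phi}$ are within $c_1$ of $p$ times the roots of $P_\tau$.

(iii) For $\tau\in\cS_1$, we have $\tau(x)\equiv\tau(x)^q\bmod p$, where $q=\#k$. So the roots of $P_\tau$ are within $c_1$ of $q$ times the same roots, in some order. This forces $R_1\le c_1$. Now use (ii) and the fact that $R_N$ is non-decreasing.
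\end{proof}

\subsection{Almost invariant sections in families}

\begin{secnumber}\label{sss:setup}
We fix $N$ and set
\[
N'=p^4N,\qquad \pi=p^{1/N'},\qquad \delta=\frac1{8(p+2)},\qquad \epsilon=p^{\delta}\in\oo,\qquad m=m(p,r,\delta/2),
\]
with $m$ as in lemma \ref{l:GS}. Let $B^+=W(k)\otimes_{\Zp}\oo\langle s_1,\dots,s_n\rangle$, viewed as a $\Lambda$-algebra by $t_i\mapsto\pi s_i$, and let $B=B^+[1/p]$. The $\bC$-points of $B$ form the set $\cS_{N'}$. As $B^+$ is a product of copies of $\oo\langle s_1,\dots,s_n\rangle$, it is the unit ball of the supremum norm. We consider
\[
V^+=L\otimes_\Lambda(\bA^+\hot B^+),\qquad V=V^+[1/p],
\]
with the diagonal action of $\Delta$. Put $\Delta_m=\kappa^{-1}(p^m\Zp)$. We fix a $\bC$-point $o$ of $\widetilde\TT$ at which all the $T^i$ equal $1$. Evaluation at $o$ maps $V^+$ to $L\otimes_\Lambda B^+$.
\end{secnumber}

\begin{prop}\label{p:sections}
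Assume that $\|\Theta\|\le p^{-2}$ on $V$. For every $v\in L$, there is $b\in V^+$ such that
\[
b(o)\equiv\epsilon v\bmod p,\qquad \sigma b\equiv b\bmod p\quad\text{for all }\sigma\in\Delta_m.
\]
\end{prop}

\begin{proof}
The formula $\sigma*x=\exp(-\kappa(\sigma)\Theta)\,\sigma x$ defines a second action of $\Delta$ on $V$. It preserves $V^+$, agrees with the first one modulo $p^2$, and equals it on $H$. Its Sen operator is zero. Let $E$ be its module of invariants. By (S4), and since $\bA^H=A_\infty$, we have
\[
V^H=E\otimes_{A\hot B}(A_\infty\hot B).
\]

Let $\psi:A_\infty\to A_m$ be the continuous $A_m$-linear map that sends each basis vector \eqref{eq:basis} to $1$. It has norm $1$ and does not change the value at $o$. It extends to an $F_m$-linear map $F_\infty\to F_m$ of norm $1$. Consider
\[
\Psi=1\otimes\psi:V^H\longrightarrow E\otimes_AA_m\subset V^H .
\]
We claim that $\|\Psi\|\le p^{\delta/2}$ for the norm defined by $V^+$. The group $H$ permutes transitively the points of $\widetilde\TT$ above the Gauss point. So the norm of an element of $V^H$ is the supremum, over $\tau\in\cS_{N'}$, of the norms of its images in $E_\tau\otimes_AF_\infty\subset L\otimes_\tau\FF$. Each of these norms is invariant under $1\otimes\gamma$. In a basis given by lemma \ref{l:GS}, $\Psi$ acts by applying $\psi$ to the coordinates. The claim follows from \eqref{eq:orthogonal}.

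By almost purity over the perfectoid ring $A_\infty$ \cite{Sch12}, the module $(V^+/p)^H$ almost generates $V^+/p$ over $\bA^+$, and $\rH^1(H,V^+)$ is almost zero. Evaluating at $o$, we find $w\in(V^+)^H$ with $w(o)\equiv p^{\delta/2}v\bmod p$. Then $b=p^{\delta/2}\Psi(w)$ lies in $V^+$, has the required value at $o$, and is fixed by $\Delta_m$ for the second action.
\end{proof}

\subsection{Descent to the local system}
Let $D\subset\TT$ be the disc $|z|\le p^{-m-4}$. Let $\widetilde D$ be the connected component containing $o$ of its preimage in $\widetilde\TT$. The stabilizer $\Delta_D$ of $\widetilde D$ is the image of $\pi_1(D)$ in $\Delta$. On $\widetilde D$, we have
\begin{equation}\label{eq:root}
T^{1/p^{m+2}}=\exp(p^{-m-2}\log T)\equiv1\bmod p^2 .
\end{equation}
In particular, $\Delta_D\subset\Delta_m$.

\begin{lemma}\label{l:Schwarz}
If $f\in\bA^+/p$ is $\Delta_m$-invariant and $f(o)=0$, then $f\equiv0\bmod p^{1/2}$ on $\widetilde D$.
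\end{lemma}

\begin{proof}
By almost purity, $p^{1/4}f$ is the class of some $g=\sum_{i\in\mathbb{Z}[1/p]}g_iT^i\in A_\infty^+$, with $g_i\in\oo$. If $i\notin p^{-m-2}\mathbb{Z}$, then $\gamma^{p^m}$ multiplies $T^i$ by a root of unity $\zeta$ of order at least $p^3$, so $|\zeta-1|\ge p^{-1/4}$. Invariance then gives $g_i\equiv0\bmod p^{3/4}$. By \eqref{eq:root}, we get $g\equiv g(o)\equiv0\bmod p^{3/4}$ on $\widetilde D$.
\end{proof}

\begin{prop}\label{p:constant}
If $\|\Theta\|\le p^{-2}$ on $V$, then $L_N$ is constant on $D$.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_r$ be a basis of $L$. Proposition \ref{p:sections} gives sections $b_1,\dots,b_r$ for this basis. Applied to the dual local system, it gives sections $b_1^*,\dots,b_r^*$ for the dual basis. Let $(v,b)$ be one of the pairs $(v_i,b_i)$. We show that $\Delta_D$ fixes the image of $v$ in $L_N$.

Define $B'^+$ like $B^+$, with variables $s'_i$ and $t_i\mapsto\pi^ps'_i$. There are two $\Delta$-equivariant homomorphisms of $\Lambda$-algebras
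\[
(\bA^+\hot B^+)/p=(\bA^+/p)\otimes_{\mathbb{F}_p}k[s]\ \longrightarrow\ (\bA^+/p)\otimes_{\mathbb{F}_p}k[s']=(\bA^+\hot B'^+)/p .
\]
The first is the restriction $s_i\mapsto\pi^{p-1}s_i'$, which we omit from the notation. The second is the partial Frobenius $\varphi:a\otimes f(s)\mapsto a^p\otimes f(s')$. The section
\[
y=\varphi(b)-\epsilon^{p-1}b\ \in\ L\otimes_\Lambda(\bA^+\hot B'^+)/p
\]
is $\Delta_m$-invariant and vanishes at $o$. The same holds for the functions $\langle b_j^*,y\rangle$ and $\langle b_j^*,b_i\rangle-\epsilon^2\delta_{ij}$. By lemma \ref{l:Schwarz}, applied to each coefficient, these functions are $\equiv0\bmod p^{1/2}$ on $\widetilde D$. So the matrix with rows $b_j^*$ has an inverse of norm at most $p^{2\delta}$ on $\widetilde D$, and
\begin{equation}\label{eq:y}
y\equiv0\bmod p^{1/2-2\delta}\quad\text{on }\widetilde D.
\end{equation}

The module $L/(t)^N$ has a $\Zp$-basis consisting of the elements $w_\alpha=\mu\,t^Iv_i$, where $\mu$ runs through a $\Zp$-basis of $W(k)$ and $|I|<N$. Reduction modulo $(t)^N$ is $\Delta$-equivariant, and maps $V^+$ into $\pi^{-N}\bA^+\otimes_{\Zp}L/(t)^N$. Write the image of $\epsilon^{-1}b$ as
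\[
x=\sum_\alpha x_\alpha\otimes w_\alpha,\qquad x_\alpha\in\bA .
\]
The coefficient of $\mu s^Iv_i$ in $b$ is $\epsilon\pi^{|I|}x_\alpha$. Hence the coefficient of $\mu s'^Iv_i$ in $y$ is the class of
\[
(\epsilon\pi^{|I|})^p\,(x_\alpha^p-x_\alpha).
\]
Since $(p+2)\delta=1/8$ and $pN/N'\le1/8$, we deduce from \eqref{eq:y} that $|x_\alpha^p-x_\alpha|\le p^{-1/4}$ on $\widetilde D$. As $\widetilde D$ is connected, $x_\alpha$ is congruent modulo $p^{1/4}$ to a single root of $X^p-X$ there. Evaluating at $o$, we find $x\equiv1\otimes v\bmod p^{1/4}$ on $\widetilde D$.

Finally, for $\sigma\in\Delta_D$, the congruence $\sigma b\equiv b\bmod p$ gives $\sigma x\equiv x\bmod p\epsilon^{-1}\pi^{-N}$. Thus the coordinates of $\sigma v-v$ in the basis $(w_\alpha)$ have absolute value $<1$. They lie in $\Zp$, so $\sigma v=v$ in $L_N$.
\end{proof}

\begin{secnumber}\label{sss:proof main}
\textit{Proof of theorem \ref{t:main}.} We may assume $d=1$. The upper bound follows from proposition \ref{p:Frobenius}(i) and $\varrho_N\le1$.

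For the lower bound, fix a $\bC$-point of $\DD$, which we take as the origin. Restricting to the disc of radius $\rho$ and rescaling the coordinate multiplies the size of $\theta_\tau(\partial/\partial z)$ by $\rho$. We shrink the disc three times.

First we shrink it by a factor at most $p\max(1,R_{N'})$, so that the roots of $P_\tau$ are bounded by $1$ for all $\tau\in\cS_{N'}$. By proposition \ref{p:operator} and the maximum principle, the matrix of $\theta_\tau(\partial/\partial z)$ in a basis of $L$ is then bounded by $c_2$ on $\widetilde\TT$. Next we shrink by a factor at most $p^3c_2$, so that this matrix is bounded by $p^{-2}$ for all $\tau\in\cS_{N'}$. This is the hypothesis of proposition \ref{p:constant}. After shrinking by a further factor $p^{m+4}$, the local system $L_N$ is constant. Therefore
\[
\varrho_N^{-1}\le p^{m+8}c_2\max(1,R_{N'}).
\]
By proposition \ref{p:Frobenius}(ii), $R_{N'}\le p^4\max(c_1,R_N)$. The theorem follows.\hfill\qed
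\end{secnumber}

\section{Local systems in characteristic $p$}\label{s:char p}

\subsection{Growth of the ramification}

\begin{lemma}\label{l:lift}
Every $\overline{\Lambda}$-local system on $\DD$ lifts to a $\Lambda$-local system.
\end{lemma}

\begin{proof}
Let $Y$ be a connected finite \'etale cover of $\DD$. The group $\rH^2(\pi_1(Y),\mu_p)$ injects into $\rH^2_{\textnormal{\'et}}(Y,\mu_p)$, which equals $\Pic(Y)/p$ \cite[\S~6.1]{Ber93}. The curve $Y$ is an affinoid subdomain of a smooth projective curve, whose Jacobian surjects onto $\Pic(Y)$ \cite{vdP}. So $\Pic(Y)$ is divisible. It follows that $\pi_1(\DD)$ has $p$-cohomological dimension at most $1$. The kernel of $\GL_r(\Lambda)\to\GL_r(\overline\Lambda)$ is a pro-$p$ group, so a lift exists \cite[I.3.4]{Serre}.
\end{proof}

\begin{secnumber}\label{sss:proof gap}
\textit{Proof of theorem \ref{t:gap}.} Choose a lift of $\bL$ on each unit disc parallel to an axis, and let $R_N$ be the supremum of the numbers attached to these lifts. Our constants are uniform. By lemma \ref{l:Taylor}, the inequalities of theorem \ref{t:main} and proposition \ref{p:Frobenius} therefore hold for $\varrho_N$ and this $R_N$.

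Proposition \ref{p:Frobenius}(iii) gives $\varrho_N\ge(cN)^{-1}$, after enlarging $c$. If $R_N\le c_1$ for all $N$, we are in case (a). Otherwise $R_{N_0}>c_1$ for some $N_0$, and proposition \ref{p:Frobenius}(ii) gives $R_{p^jN_0}=p^jR_{N_0}$ for all $j$. Then $R_N/N$ is bounded below for $N\ge N_0$, and we are in case (b).\hfill\qed
\end{secnumber}

\subsection{Hitchin invariants}\label{ss:Hitchin}

In this subsection, $\bL$ is a $\overline\Lambda$-local system of rank $r$ on a smooth rigid space $X$. We fix $\tau=(\tau_j)\in\cS^\flat$, and $N_0$ with $\tau_0\in\cS_{N_0}$. Then $\tau_j\in\cS_{p^jN_0}$.

\begin{secnumber}\label{sss:discs}
Let $f:\DD\to X$ be a morphism. Lift $f^*\bL$ by lemma \ref{l:lift}, and let $Q_j\in\cO(\DD)[Y]$ be the characteristic polynomial of $p^j\theta_{\tau_j}(\partial/\partial z)$. Its roots are bounded by $pc_1N_0$ (proposition \ref{p:Frobenius}). By proposition \ref{p:matching}, $Q_j$ and $Q_{j+1}$ are $c_1p^{-j}$-close. So the $Q_j$ converge to a polynomial $Q_f\in\cO(\DD)[Y]$, and
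\begin{equation}\label{eq:speed}
Q_f\text{ and }Q_j\text{ are }c_1p^{-j}\text{-close for all }j\ge0 .
\end{equation}
By the same proposition, another lift gives polynomials that are $c_1p^{-j}$-close to the $Q_j$. Hence $Q_f$ depends only on $f^*\bL$ and $\tau$. Since lifts can be pulled back, the $i$-th coefficient of $Q_f$ transforms as a symmetric differential of degree $i$ under morphisms $\DD\to\DD$.
\end{secnumber}

\begin{lemma}\label{l:jet}
The value of $Q_f$ at $z=0$ depends only on the tangent vector of $f$ at $0$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ have the same tangent vector at $0$. After shrinking the disc, both factor through one polydisc in $X$, which we identify with $\DD^d$. On the disc $D_l=\{|z|\le p^{-2l}\}$, they are at distance at most $p^{-4l}$. Put $j=3l$ and $N=p^jN_0$. By theorem \ref{t:gap}, $\varrho_N>p^{-4l}$ for $l$ large. By lemma \ref{l:Taylor}, $f^*\bL$ and $g^*\bL$ then become isomorphic over $\Lambda_N$ on $D_l$. Their lifts, specialized at $\tau_j$, are thus congruent modulo $p$ on $D_l$ in suitable bases.

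Apply proposition \ref{p:matching} and \eqref{eq:speed} to the rescaled disc $D_l$, and return to the coordinate $z$. We find that $Q_f$ and $Q_g$ are $c_1p^{2l-j}$-close at the Gauss point of $D_l$. Their roots are bounded independently of $l$, so their coefficients at $0$ differ by $O(p^{-l})$. Let $l\to\infty$.
\end{proof}

By homogeneity, the $i$-th coefficient of $Q_f$ at $0$ extends to a function $a_i^\flat$ on the $\bC$-points of the tangent bundle of $X$, homogeneous of degree $i$ on each fibre.

\begin{prop}\label{p:analytic}
The function $a_i^\flat$ is a section of $\Sym^i\Omega_X^1$.
\end{prop}

\begin{proof}
The assertion is \'etale local. We may assume that $X$ is a connected affinoid with a toric chart, and that $\bL$ is trivial modulo the maximal ideal of $\overline\Lambda$. Put $Z=X\times\DD^d$, where $d=\dim X$. For $M$ large, Taylor expansion in the coordinates of the chart defines a family of discs
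\[
\ell:Z\times\DD\to X,\qquad (x,w,z)\mapsto x+p^Mzw .
\]
An analytic function on $Z$ that is homogeneous in $w$ is a polynomial in $w$. So it suffices to show that $h(x,w)=a_i^\flat(x,p^Mw)$ is analytic on $Z$.

Let $\widetilde Z$ and $\widetilde W$ be the universal finite \'etale covers of $Z$ and $Z\times\TT$. They are affinoid perfectoid. Put $B=\widehat\cO(\widetilde Z)$. Let $\Pi$ be the Galois group of $\widetilde W$ over $\widetilde Z\times\TT$, and $\Pi_0\subset\Pi$ the kernel of $\kappa$. The invariants of $\Pi_0$ in $\widehat\cO(\widetilde W)$ form the perfectoid ring $A_\infty\hot B$.

Fix $j$. Then $\tau_j(\ell^*\bL)$ is a homomorphism $\Pi\to\GL_r(\oo/p)$, trivial modulo a positive power of $p$. By almost purity, $\rH^1(\Pi_0,\widehat\cO^+(\widetilde W)/p^a)$ is almost zero for all $a>0$. So a change of basis over $\widehat\cO^+(\widetilde W)$ turns a cocycle that is trivial on $\Pi_0$ modulo $p^a$ into one that is trivial modulo $p^{a'}$, for any $a'<\min(2a,1)$. After finitely many steps, our cocycle is trivial on $\Pi_0$ modulo $p^{3/4}$. Its value at $\gamma$ is then $\Pi_0$-invariant modulo $p^{3/4}$. It is therefore congruent modulo $p^{1/2}$ to a matrix $U\in\GL_r((A_\infty\hot B)^+)$, and $\|U-1\|<1$.

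The matrix $U$ is the value at $\gamma$ of a unique continuous cocycle on $\Pi/\Pi_0=\Zp$. Indeed, modulo any power of $p$, the entries of $U$ are fixed by some $\gamma^{p^l}$, and the $p$-power iterates of a matrix at distance $<1$ from the identity tend to $1$. This cocycle lifts ours modulo $p^{1/2}$. By (S4), it has a Sen operator $\Theta_j$. Let $h_j\in B$ be the value at $T=1$ of the $i$-th coefficient of the characteristic polynomial of $p^j\Theta_j$.

At a $\bC$-point of $\widetilde Z$, we compare this cocycle with a lift of $\bL$ on the corresponding disc, specialized at $\tau_j$. Proposition \ref{p:matching} and \eqref{eq:speed} give
\[
|h_j-h|\le c_1p^{-j}(pc_1N_0)^{i-1}
\]
at this point. The $\bC$-points compute the norm of $B$. So the $h_j$ converge in $B$, and the limit takes the same values as $h$. In particular it is invariant under $\pi_1(Z)$. It therefore lies in $\cO(Z)$ \cite[Proposition 3.23]{Sch13}.
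\end{proof}

\begin{secnumber}
\textit{Proof of theorem \ref{t:Hitchin}.} (i) The sections of proposition \ref{p:analytic} are compatible with pullback and satisfy \eqref{eq:limit} by construction. Uniqueness follows from lemma \ref{l:lift}, by restriction to discs.

(ii) Assume (a), and lift the pullback of $\bL$ to a disc. Every element of $\cS$ is the first term of a sequence in $\cS^\flat$. So \eqref{eq:speed} with $j=0$ gives $R_N\le c_1$ for all $N$. Theorem \ref{t:main} and lemma \ref{l:Taylor} give (c), after enlarging $c$.

Condition (c), applied to an open polydisc in $X$, implies (b). If (b) holds, the trivial lift shows that the $a_i^\flat(\bL,\tau)$ vanish on a non-empty open subspace. As $X$ is smooth and connected, they vanish everywhere.\hfill\qed
\end{secnumber}

\subsection{Local systems with bounded ramification}

\begin{secnumber}\label{sss:proof coro}
\textit{Proof of corollary \ref{c:applications}.} We check condition (a) of theorem \ref{t:Hitchin}(ii). It is clear in case (i), and it follows from \eqref{eq:limit} in case (ii).

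In case (iii), the tangent vectors defined over $\overline K$ are dense. After a finite extension of $K$, we may therefore assume that $X=\DD$ and that $K$ contains the images of all embeddings $W(k)\to\oo$. Choose a lift $L$ of $\bL$ over $\bC$. It suffices to show that $R_N$ is bounded.

For each embedding of $W(k)$, (S4) expresses the $i$-th coefficient of the characteristic polynomial of $\Theta$ as a series
\[
a_i=\sum_{l,I}a_{i,l,I}\,T^lt^I,\qquad a_{i,l,I}\in\bC .
\]
Put $\|a_i\|_N=\sup_{l,I}|a_{i,l,I}|\,p^{-|I|/N}$. Then $R_N$ is the maximum of $\|a_i\|_N^{1/i}$ over $i$ and the embeddings.

For $\sigma\in\Gal(\overline K/K)$, the conjugate of $L$ by $\sigma$ is another lift of $\bL$. The Higgs field is intrinsically valued in $\Omega^1(-1)$. So the series $a_i^\sigma$ of the conjugate has coefficients $\chi(\sigma)^{-i}\sigma(a_{i,l,I})$, where $\chi$ is the cyclotomic character. Proposition \ref{p:matching} gives
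\[
\|a_i^\sigma-a_i\|_N\le c_1R_N^{i-1}.
\]
By Tate's theorem \cite{Tate}, the continuous Galois cohomology of $\bC(-i)$ vanishes in degrees $0$ and $1$. By the open mapping theorem, there is a constant $c_K$ such that
\[
|x|\le c_K\sup_\sigma|\chi(\sigma)^{-i}\sigma(x)-x|\qquad\text{for all }x\in\bC,\ 1\le i\le r .
\]
Hence $\|a_i\|_N\le c_Kc_1R_N^{i-1}$ for all $i$, and $R_N\le c_Kc_1$ for all $N$.\hfill\qed
\end{secnumber}

\begin{rem}
The constant $c_K$ only serves to exclude case (b) of theorem \ref{t:gap}. The resulting radius of constancy depends on $p$ and $r$, and not on $K$.
\end{rem}

\end{document}
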